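# Short proofs of the global and local limits of the Mallows process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamczak and Kotowski proved that the birth Mallows process has a global limit, in which elements follow explicit curves, and a local limit, which is a process of permutations of $\mathbb Z$. We give short, elementary proofs of both theorems. The global limit follows from two approximate conservation laws for the ratio $[r]_q/[k]_q$. The argument gives a rate of convergence and covers the elements near the boundary, which they left open. The local limit follows by cutting $\mathbb Z$ into finite blocks.

## 1. Introduction

### The process

The *code* of a permutation $\sigma\in S_n$ is the vector with entries $c_k=\#\{j<k:\sigma(j)>\sigma(k)\}$. This gives a bijection from $S_n$ to $\prod_{k=1}^n\{0,\dots,k-1\}$. The entry $\sigma(k)$ is the $(k-c_k)$-th smallest of the first $k$ entries, so $c_1,\dots,c_k$ determine the relative order of those entries.

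Write $[r]=1+q+\dots+q^{r-1}$, with $[0]=0$. Let $(L_k(q))_{q\ge0}$, $k\ge1$, be independent Markov birth processes started at $0$. The process $L_k$ takes values in $\{0,\dots,k-1\}$, and at time $q$ it jumps from $j$ to $j+1$ at rate

$$p_k(j,q)=\frac1{1-q}\left(j+1-k\,q^{k-j-1}\frac{[j+1]}{[k]}\right),\tag{1}$$

extended continuously to $q=1$. The *birth Mallows process* of Corsini [C] is the process $\sigma^n_q\in S_n$ with code $(L_1(q),\dots,L_n(q))$.

Differentiating $(1-q^{j+1})/(1-q^k)$ shows that (1) is equivalent to

$$\frac{q^j}{[k]}\,p_k(j,q)=-\frac{d}{dq}\frac{[j+1]}{[k]}.\tag{2}$$

This says that $q^j/[k]$ solves the forward equations. Hence $\mathbb P(L_k(q)=j)=q^j/[k]$, and $\sigma_q^n$ has the Mallows distribution with parameter $q$.

### The theorems

For $t\in\mathbb R$ and $x,a\in[0,1]$, put

$$X_i^n(t)=\frac1n\,\sigma^n_{e^{t/n}}(i),\qquad z_{x,a}(t)=\frac1t\log\frac{(1-a)e^{xt}+ae^t}{(1-a)e^{xt}+a},\qquad z_{x,a}(0)=a.$$

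**Theorem 1 (global limit).** *For every $T>0$ there is a constant $C$ such that, for every $n\ge2$, with probability at least $1-Cn^{-1/4}$,*

$$\sup_{|t|\le T}\left|X_i^n(t)-z_{i/n,\,X_i^n(0)}(t)\right|\le C\sqrt{\frac{\log n}{\max(i,n^{1/4})}}\qquad\text{for all }1\le i\le n.$$

A permutation $\sigma$ of $\mathbb Z$ is *balanced* if

$$\#\{i\le0:\sigma(i)\ge1\}=\#\{i\ge1:\sigma(i)\le0\}<\infty.$$

Give the set $\mathfrak S^{\rm bal}$ of balanced permutations the topology of pointwise convergence. For $0<q<1$, the *Mallows measure* $\Pi_q$ is the unique right $q$-exchangeable probability measure on $\mathfrak S^{\rm bal}$ [GO, Theorem 3.3]. Right $q$-exchangeability means that, for every $m$, the image of the measure under swapping the entries in positions $m$ and $m+1$ has density $q^{\operatorname{sgn}(\sigma(m+1)-\sigma(m))}$ with respect to the measure. Let $\Pi_0$ be the point mass at the identity.

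Given integers $k_n$, set $\Sigma_q^n(m)=\sigma_q^n(k_n+m)-k_n$ if $1\le k_n+m\le n$, and $\Sigma_q^n(m)=m$ otherwise.

**Theorem 2 (local limit).** *There is a càdlàg $\mathfrak S^{\rm bal}$-valued process $(\Sigma_q)_{0\le q<1}$, with $\Sigma_q\sim\Pi_q$, such that the following holds whenever $k_n\to\infty$ and $n-k_n\to\infty$. The processes $\Sigma^n$ converge in distribution to $\Sigma$ in the Skorokhod space $D([0,1),\mathfrak S^{\rm bal})$. Moreover, for all $N$ and $Q<1$, the restrictions to $|m|\le N$ and $q\le Q$ converge in total variation.*

### Previous work and what is new

Adamczak and Kotowski proved Theorem 2 [AK, Theorem 1.3 and Remark 1.4]. They also proved that the supremum in Theorem 1, maximized over $\alpha n<i<(1-\alpha)n$, tends to zero in probability for each $\alpha>0$ [AK, Theorem 1.1]. They expected the restriction on $i$ to be unnecessary. To my knowledge, theirs are the only previous proofs.

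Theorem 1 implies their global theorem, removes the restriction on $i$, and adds a rate. The main contribution here is the simplification of both proofs.

* **Global limit.** The proof in [AK] uses Starr's permuton limit [S], the Starr–Walters large deviation principle and the uniqueness of its minimizer [SW], and a compactness argument to make the bounds uniform in time. It then needs a fluid-limit ODE, a lower bound on the permuton density, a symbolic integration, and time reversal through Corsini's uniqueness theorem. We use none of these. Two short martingale computations suffice, and the formula for $z_{x,a}$ comes from the identity $[k]=[k-b]+q^{k-b}[b]$.
* **Local limit.** The proof in [AK] uses the Gnedin–Olshanski recursion that recovers an infinite permutation from its inversion numbers, their characterization of admissible inversion sequences, and a dependent thinning justified by a compensator calculation. We only concatenate finite permutations and use the standard Poisson construction of a birth process.

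Several ideas have precedents. The Markov chain (4) below is used, in other coordinates, by Jasińska and Ráth [JR] to reprove Starr's theorem by an ODE approximation; see also [GP]. Our martingale for this chain is a $q$-analogue of the classical one for sampling without replacement [Se]. The quantile that Lemma 3 shows to be nearly constant is constant by construction in Corsini's non-Markov "uniform Mallows process" [C]. Cut points of a single Mallows permutation are a standard tool [BB, GP, PT].

Besides the definition of $\Pi_q$, we use the ergodic theorem, the geometric law of the Yule process, Dynkin's formula for finite-state chains, and two standard inequalities:

* *Azuma's inequality.* A martingale with increments bounded by $d_j$ ends more than $u$ away from its initial value with probability at most $2\exp\big(-u^2/(2\sum_j d_j^2)\big)$.
* *The maximal inequality.* A nonnegative càdlàg supermartingale started at $1$ reaches level $u$ with probability at most $1/u$.

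## 2. The global limit

Throughout this section $|t|\le T$ and $q=e^{t/n}$. Constants in $O(\cdot)$ depend only on $T$. For $1\le k\le n$ and $0\le r\le k$, write

$$\pi_t=\sigma^n_q,\qquad \ell_k(t)=L_k(q),\qquad \delta_k=\sqrt{\frac{\log n}{k}},\qquad F_k(r,t)=\frac{[r]}{[k]}=\mathbb P(\ell_k(t)<r).$$

We need two bounds:

$$\frac{q^r}{[k]}\le\frac{e^T}{k},\qquad 0\le-\partial_tF_k(r,t)\le\frac kn.\tag{3}$$

The first holds because each term of $[k]$ is at least $e^{-T}q^r$. The second holds because

$$n\,\partial_tF_k(r,t)=\operatorname{Cov}\big(\ell_k(t),\mathbf 1\{\ell_k(t)<r\}\big)\in[-k,0].$$

### Conservation in time

**Lemma 3.** *With probability at least $1-2/n$, for all $k\le n$ and $|t|\le T$,*

$$F_k(\ell_k(t)+1,t)=F_k(\ell_k(0)+1,0)+O(\delta_k).$$

*Proof.* Fix $k$ and let $V(t)=F_k(\ell_k(t)+1,t)\in[0,1]$. We may assume $k\ge\log n$, since otherwise $\delta_k>1$.

When $\ell_k(t)=j$, put $v=-\partial_tF_k(j+1,t)\in[0,1]$ and $w=q^j/[k]=O(1/k)$. In this state $V$ decreases at speed $v$. By (2), it also jumps up by $qw$ at rate $v/w$.

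Take $\theta=\pm\sqrt{k\log n}$, so that $|\theta|\le k$ and $\theta qw=O(1)$. By Dynkin's formula, the drift of $e^{\theta V}$ is $e^{\theta V}$ times

$$v\left(\frac{e^{\theta qw}-1}{w}-\theta\right)=v\left(\theta(q-1)+O(\theta^2w)\right)\le C_1\log n,$$

where $C_1>0$ depends only on $T$. Therefore

$$\exp\Big(\theta\big(V(t)-V(-T)\big)-C_1(t+T)\log n\Big),\qquad -T\le t\le T,$$

is a supermartingale started at $1$. With probability at least $1-2n^{-2}$, it stays below $n^2$ for both signs of $\theta$. In that case

$$\sup_{|t|\le T}|V(t)-V(-T)|\le\frac{(2+2C_1T)\log n}{|\theta|}=O(\delta_k).$$

The triangle inequality and a union bound over $k$ finish the proof. ∎

### Conservation in space

For $0\le m\le n$, let $B_k(m,t)=\#\{j\le k:\pi_t(j)\le m\}$.

**Lemma 4.** *With probability $1-O(1/n)$, for all $k\le n$, $0\le m\le n$ and $|t|\le T$,*

$$F_k(B_k(m,t),t)=F_n(m,t)+O(\delta_k).$$

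*Proof.* First fix $m$ and $t$, and drop them from the notation. Since $\pi_t(k)$ is the $(k-\ell_k)$-th smallest of the first $k$ entries,

$$B_n=m,\qquad B_{k-1}=B_k-\mathbf 1\{\ell_k\ge k-B_k\}.\tag{4}$$

Thus $B_k$ is a function of $\ell_{k+1},\dots,\ell_n$. Condition on these variables and write $b=B_k$. The indicator in (4) equals $1$ with probability $q^{k-b}[b]/[k]$, and in that case $[B_{k-1}]=[b]-q^{b-1}$. So the conditional mean of $[B_{k-1}]$ is

$$[b]-q^{k-1}\frac{[b]}{[k]}=[k-1]\,\frac{[b]}{[k]}.$$

Hence $M_k=[B_k]/[k]$, for $k=n,n-1,\dots,1$, is a martingale started at $F_n(m,t)$. By (3), the two possible values of $M_{k-1}$ differ by at most $e^T/(k-1)$, so this also bounds $|M_{k-1}-M_k|$. Since $\sum_{j\ge k}j^{-2}\le2/k$, Azuma's inequality gives

$$\mathbb P\big(|M_k-M_n|>4e^T\delta_k\big)\le2n^{-4}.$$

A union bound proves the claim for all $k$ and $m$ at the $2n+1$ grid times $jT/n$, $|j|\le n$.

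Monotonicity handles the remaining times. The expression $b-\mathbf 1\{\ell\ge k-b\}$ is nondecreasing in the integer $b$ and nonincreasing in $\ell$. Each $\ell_k(t)$ is nondecreasing in $t$, so downward induction in (4) shows that $B_k(m,t)$ is nonincreasing in $t$. If $t'\le t\le t''$ for consecutive grid times $t',t''$, then (3) gives

$$F_k(B_k(m,t''),t'')-\frac Tn\le F_k(B_k(m,t),t)\le F_k(B_k(m,t'),t')+\frac Tn.$$

Also, $F_n(m,\cdot)$ varies by at most $T/n$ on $[t',t'']$. Since $1/n=O(\delta_k)$, the lemma follows. ∎

### Proof of Theorem 1

Let $K=\lceil n^{1/4}\rceil$. We have $\mathbb E\,\ell_k(t)=\sum_{r=1}^{k-1}(1-F_k(r,t))$. So by (3), the expected number of jumps of $\ell_k$ in $(-T,T]$ is at most $2Tk^2/n$. Therefore $\ell_1,\dots,\ell_K$ are all constant on $[-T,T]$, except with probability at most $2TK^3/n=O(n^{-1/4})$.

Assume that they are constant and that the conclusions of Lemmas 3 and 4 hold. The rest of the proof is deterministic.

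Fix $i$, and set $k=\max(i,K)$, $x=i/n$ and $a=X_i^n(0)$. Let $b(t)=B_k(\pi_t(i)-1,t)$, the number of the first $k$ entries that are smaller than $\pi_t(i)$. Put

$$W(t)=F_k(b(t),t),\qquad V(t)=F_k(k-b(t),t).$$

**Step 1: $W$ gives the position.** Let $g_t(y)=(e^{ty}-1)/(e^t-1)$, with $g_0(y)=y$. This is an increasing bijection of $[0,1]$ with $e^{-T}\le g_t'\le e^T$, and $F_n(m,t)=g_t(m/n)$. Lemma 4, with $m=\pi_t(i)-1$, gives

$$W(t)=g_t(X_i^n(t))+O(\delta_k).\tag{5}$$

**Step 2: $V$ is nearly constant.** If $i\ge K$, then $k-b(t)=\ell_k(t)+1$, so $V(t)=V(0)+O(\delta_k)$ by Lemma 3. If $i<K$, then $b(t)$ is constant, because the relative order of the first $K$ entries does not change. In this case (3) gives $|V(t)-V(0)|\le TK/n=O(\delta_k)$.

Since $V(0)=1-W(0)$, equation (5) at $t=0$ shows that in both cases

$$V(t)=1-a+O(\delta_k).\tag{6}$$

**Step 3: $V$ determines $W$.** The identity $[k]=[k-b]+q^{k-b}[b]$ reads $1=V+q^{k-b}W$. Also $q^{k-b}=1+(q^k-1)V$. Hence

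$$W=\frac{1-V}{1-V+q^kV}.$$

The right side is a Lipschitz function of $(V,q^k)\in[0,1]\times[e^{-T},e^T]$, since its denominator is at least $e^{-T}$. Moreover $q^k=e^{xt}+O(K/n)=e^{xt}+O(\delta_k)$. Substituting (5) and (6), we obtain

$$g_t(X_i^n(t))=\frac{a}{a+(1-a)e^{xt}}+O(\delta_k).$$

The fraction equals $g_t(z_{x,a}(t))$, by the definition of $z_{x,a}$. Applying the $e^T$-Lipschitz map $g_t^{-1}$ gives $X_i^n(t)=z_{x,a}(t)+O(\delta_k)$, as required. ∎

## 3. The local limit

In this section the time parameter is $q\in[0,1)$.

### Coupling the codes

Put $p_\infty(j,q)=(j+1)/(1-q)$. By (1), $p_k\le p_\infty$, and $p_k\to p_\infty$ pointwise as $k\to\infty$.

For each $m\in\mathbb Z$, take an independent unit-intensity Poisson process $\mathcal P_m$ on $[0,1)\times[0,\infty)$. For $1\le k\le\infty$, let $Y_m^k$ start at $0$ and increase by one at each point $(q,u)\in\mathcal P_m$ with $u<p_k(Y_m^k(q-),q)$.

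For finite $k$, the process $Y_m^k$ has the law of $L_k$ on $[0,1)$. Write $Y_m=Y_m^\infty$. Then $1+Y_m(q)$ is a rate-one Yule process at time $-\log(1-q)$. So $Y_m$ is finite on $[0,1)$, and $\mathbb P(Y_m(q)=j)=(1-q)q^j$.

**Lemma 5.** *Almost surely, for every $m$ and every $Q<1$:*

*(a) $Y_m^k\le Y_m$ for all $k$;*

*(b) $Y_m^k=Y_m$ on $[0,Q]$ for all sufficiently large $k$.*

*Proof.* Both processes have unit jumps. When they are equal, any point that moves $Y_m^k$ also moves $Y_m$. This gives (a).

Up to time $Q$, the process $Y_m$ jumps at finitely many points $(q_0,u_0),(q_1,u_1),\dots$, and these satisfy $u_j<p_\infty(j,q_j)$. For large $k$ they all satisfy $u_j<p_k(j,q_j)$. By (a) and induction on $j$, the process $Y_m^k$ then jumps at exactly these points up to time $Q$. ∎

### Cutting into blocks

Let $c=(c_m)_{m\in\mathbb Z}$ be a sequence of nonnegative integers. Call $a\in\mathbb Z$ a *cut* of $c$ if $c_{a+j}<j$ for all $j\ge1$. A cut of $c$ is also a cut of every coordinatewise smaller sequence.

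Suppose that the cuts of $c$ are unbounded in both directions. For consecutive cuts $a<b$, the vector $(c_{a+1},\dots,c_b)$ is the code of a unique permutation of the integer interval $(a,b]$. Concatenating these gives a permutation $\Phi(c)$ of $\mathbb Z$. It is balanced, as is any concatenation of permutations of finite intervals. There are no inversions between different blocks, so we have:

$(\ast)$ For any cuts $a<b$ of $c$, the restriction of $\Phi(c)$ to $(a,b]$ is the permutation of $(a,b]$ with code $(c_{a+1},\dots,c_b)$.

### Proof of Theorem 2

**The limit process.** Fix $Q<1$. A given integer is a cut of the i.i.d. sequence $Y(Q)=(Y_m(Q))_{m\in\mathbb Z}$ with probability $\prod_{j\ge1}(1-Q^j)>0$. By the ergodic theorem, these cuts are almost surely unbounded in both directions. They are also cuts of $Y(q)$ for every $q\le Q$. Letting $Q\uparrow1$ along a sequence, we can therefore define, almost surely,

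$$\Sigma_q=\Phi(Y(q))\qquad\text{for all }q\in[0,1).$$

On each block between cuts of $Y(Q)$, property $(\ast)$ shows that $(\Sigma_q)_{q\le Q}$ is a right-continuous step function with finitely many jumps. Its left limits also permute each block, so they are balanced permutations. Thus $\Sigma$ is càdlàg in $\mathfrak S^{\rm bal}$.

**Convergence.** Let $c_m^n(q)=Y_m^{k_n+m}(q)$ if $1\le k_n+m\le n$, and $c_m^n(q)=0$ otherwise. Every $a\le-k_n$ and every $a\ge n-k_n$ is a cut of $c^n(q)$. By $(\ast)$, the process $\Phi(c^n(q))$ has the law of $\Sigma^n$, and we take it as our version of $\Sigma^n$.

Given $N$ and $Q<1$, choose cuts $a<-N$ and $b\ge N$ of $Y(Q)$. By Lemma 5(a), they are cuts of $c^n(q)$ for all $n$ and all $q\le Q$. Since $k_n\to\infty$ and $n-k_n\to\infty$, Lemma 5(b) shows that, for large $n$, we have $c_m^n=Y_m$ on $[0,Q]$ for all $a<m\le b$. By $(\ast)$, almost surely, for all large $n$,

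$$\Sigma_q^n(m)=\Sigma_q(m)\qquad\text{for all }|m|\le N\text{ and }q\le Q.$$

This gives the convergence in total variation. It also shows that, almost surely, $\Sigma^n\to\Sigma$ uniformly on compact time intervals in the metric $\sum_m2^{-|m|}\mathbf 1\{\sigma(m)\ne\sigma'(m)\}$. This implies convergence in the Skorokhod topology.

**Marginals.** Clearly $\Sigma_0$ is the identity. Fix $0<q<1$ and $m\in\mathbb Z$. Consider $\sigma=\Phi(c)$, write $(c_m,c_{m+1})=(x,y)$, and apply $(\ast)$ with cuts $a<m<b$.

By the definition of the code, $\sigma(m)<\sigma(m+1)$ exactly when $x\ge y$. In that case, swapping these two entries replaces $(x,y)$ by $(y,x+1)$ and changes no other coordinate of $c$. This replacement is a bijection from $\{x\ge y\}$ to $\{x<y\}$, and on $\{x<y\}$ the swap acts by its inverse. The replacement multiplies the probability $(1-q)^2q^{x+y}$ by $q$. Since the $Y_m(q)$ are independent, the law of $\Sigma_q$ is right $q$-exchangeable, and so it is $\Pi_q$. ∎
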